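\documentclass[10pt,numbers]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=30mm,right=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hb}{\mathsf{H}}
\newcommand{\Vb}{\mathsf{V}}

\begin{document}

\begin{frontmatter}

\title{The Exact Walsh and Differential Spectra of the Butterfly Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butterflies with branch size $k$ and exponent $2^i+1$ are known to have differential uniformity at most 4 and the best known nonlinearity when $k$ is odd and $\gcd(i,k)=1$, apart from degenerate coefficients.

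In this paper we determine their Walsh and differential spectra with all multiplicities, and we remove both restrictions on $k$ and $i$. The formulas hold for every $(2^i,2^i)$-biprojective function, except those that are equivalent to a Gold function or have differential uniformity at least $2^k$. For $\gcd(i,k)=1$ they involve a single Kloosterman sum, and for odd $k\geq5$ we find exactly which spectra occur.

Finally, we show that Dillon's APN permutation is the first member of an infinite family: for every $d$ there is an open butterfly on $6d$ bits with exponent $2^d+1$ and differential uniformity $2^d$, the least value this exponent allows.
\end{abstract}

\begin{keyword}
S-box \sep butterfly structure \sep biprojective function \sep Walsh spectrum \sep differential spectrum \sep Kloosterman sum
\MSC 94A60 \sep 11T71 \sep 11T23
\end{keyword}

\end{frontmatter}

\section{Introduction}

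The resistance of an S-box to differential and linear attacks is measured by its difference table and its Walsh transform. Their largest entries give the differential uniformity and the nonlinearity. The number of times each value occurs is a finer invariant, which separates S-boxes with the same two parameters.

Up to equivalence, the only known APN permutation in even dimension is the 6-bit permutation of Dillon et al.\ \cite{BDMW}. Perrin, Udovenko and Biryukov \cite{PUB} recognized it as a butterfly structure. Fu and Feng \cite{FF} (see also \cite{FFW}) proved that for $k$ odd, $\gcd(i,k)=1$ and $\alpha\neq0$, the $2k$-bit butterflies with exponent $2^i+1$ and coefficient $\alpha$ have differential uniformity at most 4 and nonlinearity $2^{2k-1}-2^k$. They also found the set of Walsh values.

Canteaut, Duval and Perrin \cite{CDP} added a second coefficient $\beta$ for the exponent 3, and Li, Tian, Yu and Wang \cite{LTYW} proved the same two properties for this larger family with $k$ odd and $\gcd(i,k)=1$. Canteaut, Perrin and Tian \cite{CPT} showed that it contains no APN function for $k>3$. Closed butterflies are $(q,q)$-biprojective functions with $q=2^i$. In that class G\"olo\u{g}lu \cite{Gol} classified the APN functions, and Ding and Zieve \cite{DZ} the permutations. Chan \cite{Chan} classified closed butterflies up to EA- and CCZ-equivalence.

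These results give bounds, or decide when an extreme case occurs. The spectra themselves depend on the number of bent components \cite{CDP}, and to our knowledge no formula for this number was known outside the Gold case. One obstacle, pointed out in \cite{DZ}, is that the curves involved have degree about $2^i$, so that Weil's bound says nothing when $i$ is large.

In the present paper we compute these numbers for all $k$ and $i$. We turn the relevant point count into sums over values of the Dickson polynomials $D_{2^i\pm1}$, and these sums depend on $i$ only through $d=\gcd(i,k)$. For example, every butterfly of \cite{FF} with $\alpha\neq0,1$ has exactly
\[
\tfrac13(2^k-1)\left(2^k+4+3\eta+(-1)^{\Tr(\lambda)}\Kl(\lambda^4+\lambda^3)\right)
\]
bent components in its closed form. Here $\Kl$ is the Kloosterman sum, and $\lambda\in\F_{2^k}$ and $\eta=\pm1$ are given explicitly by Eq.~(\ref{eq:lam}). The theorems of \cite{FF,LTYW,CPT} on differential uniformity and nonlinearity follow. We also prove that, apart from the exceptions in the abstract, the differential uniformity is exactly $2^{2d}$ whenever $k/d\geq5$, while for $k/d=3$ it can drop to $2^d$.

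Several tools come from earlier work. The two quadratic forms attached to a biprojective function, and their role in the Gold case, appear in univariate form in \cite{DZ}. Sorting the components by their number of zeros follows \cite{Bluher,Gol}. The link between $x^{2^i}+x$ and $D_{2^i\pm1}$ is classical, and was used to evaluate character sums by Dillon and Dobbertin \cite{DD}.

Section \ref{sec:pre} fixes notation and studies the Dickson sums. Section \ref{sec:bip} determines the spectra of biprojective functions. Section \ref{sec:but} applies the results to butterflies, and Section \ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

Let $k,i$ be positive integers, and put
\[
Q=2^k,\quad q=2^i,\quad d=\gcd(i,k),\quad r=2^d,\quad m=k/d,\quad K=\F_Q,\quad L=\F_{Q^2}.
\]
Replacing $i$ by $i+k$ does not change the map $x\mapsto x^q$ on $K$, and if $i/d$ is even then $m$ is odd. So \emph{we always assume that $i/d$ is odd}. Then
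\begin{equation}\label{eq:gcd}
\gcd(q-1,Q^2-1)=r-1,\qquad \gcd(q+1,Q^2-1)=r+1.
\end{equation}
The number $r+1$ divides $Q+1$ if $m$ is odd, and $Q-1$ if $m$ is even.

We write $\Tr$ for the absolute trace of $K$, $\chi(x)=(-1)^{\Tr(x)}$, and $\tr$, $\Nm$ for the trace and norm from $K$ to $\F_r$. Let $U=\{z\in L:z^{Q+1}=1\}$. For a group $G$, the subgroup of $n$-th powers is $G^{(n)}$. Put
\[
\wp(x)=x^2+x,\qquad T(x)=x+x^2+x^4+\cdots+x^{q/2},
\]
so that $\wp(T(x))=T(\wp(x))=x^q+x$.

\begin{defi}
Let $F:K^2\to K^2$. Its \emph{differential spectrum} is the multiset of the numbers $\#\{v:F(v+u)+F(v)=w\}$ with $u\neq0$, and the largest of them is $\delta_F$. Its \emph{Walsh spectrum} is the multiset of the numbers $\mathcal W_F(u,c)=\sum_v\chi(c\cdot F(v)+u\cdot v)$ with $c\neq0$. Its nonlinearity is $\mathcal{NL}(F)=\frac12(Q^2-\max|\mathcal W_F(u,c)|)$.
\end{defi}

Let $F$ be quadratic with $F(0)=0$. The \emph{radical} of the component $\Tr(c\cdot F)$ is the radical of its polar form. Recall that if it has $\rho^2$ elements, then $\mathcal W_F(\cdot,c)$ takes the value $\pm Q\rho$ exactly $\frac12(Q^2/\rho^2\pm Q/\rho)$ times and vanishes elsewhere. The component is \emph{bent} if $\rho=1$.

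\begin{defi}[\cite{PUB,CDP}]
Let $\alpha,\beta\in K$ and $R(x,y)=(x+\alpha y)^e+\beta y^e$. The \emph{closed butterfly} is $\Vb_e^{\alpha,\beta}(x,y)=(R(x,y),R(y,x))$. If $x^e$ permutes $K$, the \emph{open butterfly} is the permutation $\Hb_e^{\alpha,\beta}$ of $K^2$ that sends $(R(x,y),y)$ to $(R(y,x),x)$.
\end{defi}

The butterflies of \cite{FF} are those with $\beta=1$. The graphs of $\Hb$ and $\Vb$ differ by a permutation of coordinates, so both have the same spectra. The pair $(2e,\beta^2)$ gives a closed butterfly linearly equivalent to that of $(e,\beta)$. Hence all exponents $(2^i+1)2^t$ reduce to $e=q+1$, and we omit $e$ from now on. The open butterfly exists exactly when $m$ is odd.

Let $\Kl(c)=\sum_{t\in K^*}\chi(t+c/t)$. We use the following known results.

\begin{lem}\label{lem:known}
\begin{enumerate}
\item[(a)] (Weil's bound, see \cite{MM}.) If $\Phi\in K(z)$ has $t\geq1$ poles on $\PP(\overline K)$, all simple, then $|\sum\chi(\Phi(z))|\leq2(t-1)\sqrt Q$, where $z$ runs over the points of $\PP(K)$ that are not poles.
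\item[(b)] \cite{LW} For $k\geq3$, $\Kl$ takes every value $\equiv3\pmod4$ in $[-2\sqrt Q,2\sqrt Q]$.
\item[(c)] \cite{GL} For odd $k\geq3$ and $c\neq0$, $3\mid\Kl(c)$ if and only if $c=t^4+t^3$ for some $t\in K$.
\item[(d)] \cite{HZ} $\Kl(t^3(t+1))=\Kl(t(t+1)^3)$ for all $t\in K$.
\end{enumerate}
\end{lem}

The Dickson polynomial $D_n\in\F_2[x]$ is defined by $D_n(y+y^{-1})=y^n+y^{-n}$. For $\lambda\in K\setminus\F_2$ and a subgroup $G$ of $K^*$ or $U$, put
\[
S_n(\lambda)=\sum_{x\in K,\ D_n(x)\neq0}\chi\Big(\frac{\lambda}{D_n(x)}\Big),\qquad
\Lambda(G)=\sum_{z\in G\setminus\{1\}}\chi\Big(\frac{\lambda}{z+z^{-1}}\Big).
\]
Note that $S_n(\lambda^2)=S_n(\lambda)$.

\begin{lem}\label{lem:dick}
Let $\lambda\in K\setminus\F_2$.
\begin{enumerate}
\item[(a)] For $\varepsilon\in\{0,1\}$,
$\displaystyle\sum_{z\in K^*,\ T(z)\neq\varepsilon}\chi\Big(\frac{\lambda z^{q+1}}{(T(z)+\varepsilon)^2}\Big)=S_{r-1+2\varepsilon}(\lambda)$.
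\item[(b)] $2S_{r-1}(\lambda)=(r-1)\Lambda(K^{*(r-1)})$. If $m$ is odd, $2S_{r+1}(\lambda)+2=(r+1)\Lambda(U^{(r+1)})$.
\item[(c)] $|S_{r+1}(\lambda)+1|\leq r\sqrt Q$ and $|S_{r-1}(\lambda)+1|\leq(r-2)\sqrt Q$.
\item[(d)] $S_1(\lambda)=-1$ and $S_3(\lambda)=\chi(\lambda)\Kl(\lambda^4+\lambda^3)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x=y+y^{-1}$, then $1/x=\wp(1/(y+1))$, so $T(1/x)=(y^q+y)/(y+1)^{q+1}$. This gives $x^{q+1}T(1/x)^2=D_{q-1}(x)$. Also $x^{q+1}=D_{q+1}(x)+D_{q-1}(x)$. With $z=1/x$, the sum in (a) is therefore $S_{q-1+2\varepsilon}(\lambda)$. Each $x\in K^*$ equals $y+y^{-1}$ for exactly two $y\in(K^*\cup U)\setminus\{1\}$. Hence
\[
2S_n(\lambda)=\gcd(n,Q-1)\,\Lambda(K^{*(n)})+\gcd(n,Q+1)\,\Lambda(U^{(n)}).
\]
So $S_n$ depends only on $\gcd(n,Q^2-1)$, and (a) follows from Eq.~(\ref{eq:gcd}). The same formula gives (b), because $\Lambda(K^*)=\sum_{t\neq0}(1+\chi(t))\chi(\lambda t)=-2$ and $\Lambda(U)=\sum_{t\neq0}(1-\chi(t))\chi(\lambda t)=0$.

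For (c), apply (a) with $i=d$ and put $s=T(z)+\varepsilon$. From $\wp(s)=z^r+z$ we get $z^{r+1}/s^2=\wp(z/s)+z$. Thus
\[
S_{r-1+2\varepsilon}(\lambda)+1=\sum_z\chi\big((\lambda+\sqrt\lambda)\,z/s+\lambda z\big),
\]
where $z$ runs over the elements of $K$ that are not poles, and $z=0$ contributes 1. The rational function on the right has $r/2+\varepsilon$ poles including $\infty$, all simple. Lemma \ref{lem:known}(a) gives (c). For $r=2$ and $\varepsilon=1$, putting $z=s+1$ turns the sum into $\chi(\lambda)\Kl(\lambda^2+\lambda^{3/2})$. Since $\Kl(c^2)=\Kl(c)$, this gives (d).
\end{proof}

\section{Biprojective Functions}\label{sec:bip}

In this section $F=(f,g):K^2\to K^2$, where
\[
f=f_1x^{q+1}+f_2x^qy+f_3xy^q+f_4y^{q+1}
\]
and $g$ has the same shape with coefficients $g_1,\dots,g_4$. Put $p_{st}=f_sg_t+f_tg_s$ and $\pi=p_{14}+p_{23}$. A change of the basis $(f,g)$ multiplies all $p_{st}$ by the same constant, so we may assume $\pi\in\{0,1\}$. Define $a,a',b,b'\in K$ by $a^q=p_{12}$, $a'^q=p_{34}$, $b=p_{13}$, $b'=p_{24}$, and put
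\[
A=ax^2+\pi xy+a'y^2,\qquad B=bx^2+\pi xy+b'y^2,\qquad \kappa=ab'+a'b.
\]
The Pl\"ucker relation $p_{12}p_{34}+p_{13}p_{24}=p_{14}p_{23}$ reads
\begin{equation}\label{eq:plu}
(aa')^q+bb'=p_{14}^2+\pi p_{14}.
\end{equation}
Write $f(v)=(v^q)^{\top}M_fv$ with a $2\times2$ matrix $M_f$, where powers are taken entrywise. Then $B(v)=\det(M_fv,M_gv)$ and $A(v)^q=\det(M_f^\top v^q,M_g^\top v^q)$. So a substitution $\tau$ of determinant 1 replaces $A,B$ by $A\circ\tau,B\circ\tau$.

\begin{defi}\label{def:reg}
We call $F$ \emph{regular} if $A$ and $B$ have no common zero on $\PP(\overline K)$, that is, if their resultant $\kappa^2+\pi(\kappa+aa'+bb')$ is nonzero. For regular $F$ we define two integers $S$ and $S'$.
\begin{itemize}
\item If $\pi=1$, put $\lambda=\kappa+p_{14}+T(aa')$ and $\eta=\chi(aa')$, and let $S=S_{r+1}(\lambda)$, $S'=\eta S_{r-1}(\lambda)$.
\item If $\pi=0$, let $S=\sum_{z\in K^*}\chi(\kappa z^{q+1})$ and $S'=0$.
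\end{itemize}
\end{defi}

For $\pi=1$, Eq.~(\ref{eq:plu}) gives
\begin{equation}\label{eq:res}
\lambda^2+\lambda=\kappa^2+\kappa+aa'+bb',
\end{equation}
so regularity means $\lambda\notin\F_2$. By Lemma \ref{lem:dick}(c), and by the usual bound on Gauss sums when $\pi=0$,
\begin{equation}\label{eq:bound}
|S+1|\leq r\sqrt Q,\qquad |S'|\leq(r-2)\sqrt Q+1.
\end{equation}

\subsection{Zeros of the components}

Let $F$ be regular. Its \emph{members} are the $Q+1$ forms $c_1f+c_2g$ with $(c_1:c_2)\in\PP(K)$. Let $n_j$ be the number of members with exactly $j$ zeros on $\PP(K)$.

\begin{lem}\label{lem:one}
Every point of $\PP(K)$ is a zero of exactly one member. Every member has $0$, $1$, $2$ or $r+1$ zeros, and
\[
n_1+(r+1)n_{r+1}=\frac{Q-1+2S'}{r-1}.
\]
\end{lem}

\begin{proof}
Move a given point $v$ to $(1,0)$ by $\SL_2(K)$. Then $p_{12}=A(v)^q$ and $p_{13}=B(v)$ are not both zero, so $(f_1,g_1)\neq(0,0)$. The only member vanishing at $v$ is
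\begin{equation}\label{eq:loc}
g_1f+f_1g=p_{12}x^qy+p_{13}xy^q+p_{14}y^{q+1}.
\end{equation}
Its other zeros $(x:1)$ satisfy $p_{12}x^q+p_{13}x=p_{14}$. The left side is a bijection of $K$ if $\Nm A(v)\neq\Nm B(v)$, and has a kernel of size $r$ otherwise. So the member has two zeros in the first case, and $1$ or $r+1$ zeros in the second. Thus $n_1+(r+1)n_{r+1}$ is the number of $v\in\PP(K)$ with $A(v)/B(v)\in K^{*(r-1)}$.

If $\pi=0$, then $A/B$ is the square of a M\"obius map. It permutes $\PP(K)$, and the number is $(Q-1)/(r-1)$.

Let $\pi=1$. We count the zeros of $A+zB$ for $z\in K^{*(r-1)}$. For $z=1$ there is one. For $z\neq1$, put $t=1/(1+z)$. The number of zeros is $1+\chi(E)$, where by Eq.~(\ref{eq:res})
\[
E=\frac{(a+zb)(a'+zb')}{(1+z)^2}=(\lambda^2+\lambda+\kappa^2)t^2+\kappa t+bb'.
\]
We have $\chi(bb')=\eta$ by Eq.~(\ref{eq:plu}), and $t^2+t=1/(z+z^{-1})$. Hence $\chi(E)=\eta\chi(\lambda/(z+z^{-1}))$. The total is $(Q-1)/(r-1)+\eta\Lambda(K^{*(r-1)})$, and Lemma \ref{lem:dick}(b) applies.
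\end{proof}

The next count is the main step of the paper.

\begin{lem}\label{lem:pairs}
$2n_2+r(r+1)n_{r+1}=Q+1+S+S'$.
\end{lem}

\begin{proof}
The left side is the number $P$ of ordered pairs of distinct points $v=(x:y)$, $v'=(x':y')$ with $f(v)g(v')+f(v')g(v)=0$. Choose representatives with $xy'+x'y=1$, and put $u=xx'$, $u'=yy'$, $w=xy'$. This identifies the ordered pairs of distinct points with the solutions in $K^3$ of $uu'=w^2+w$. Expanding, the condition on the pair becomes
\[
(au)^q+(a'u')^q+bu+b'u'+\pi(w^q+w)+p_{14}=0.
\]
Detect this equation by $\chi(z^q\,\cdot)$ and the quadric by $\chi(s^2\,\cdot)$. Then $Q^2P$ equals
\[
\sum_{z,s,u,u',w}\chi\Big(p_{14}z^q+s^2uu'+(az+bz^q)u+(a'z+b'z^q)u'+\big(\pi(z^q+z)+\wp(s)\big)w\Big).
\]
A term with $s=0$ survives only if $zA+z^qB=0$, which forces $z=0$ by regularity. Summing over $u,u',w$ gives
\begin{equation}\label{eq:P}
P=Q+\sum_{\substack{z\in K,\ s\in K^*\\ \wp(s)=\pi(z^q+z)}}\chi(E),\qquad
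E=p_{14}z^q+\frac{aa'z^2+\kappa z^{q+1}+bb'z^{2q}}{s^2}.
\end{equation}
If $\pi=0$, then $s=1$, and Eq.~(\ref{eq:plu}) gives $\chi(E)=\chi(\kappa z^{q+1})$. So $P=Q+1+S$.

Let $\pi=1$. Then $s=T(z)+\varepsilon$ with $\varepsilon\in\{0,1\}$. Put $X=z/s$ and $Y=z^q/s$. Since $X+Y=s+1$, we have
\[
\wp(X)=XY+z,\qquad \wp(Y)=XY+z^q.
\]
Choose $\theta\in L$ with $\wp(\theta)=aa'$, and put $\theta'=\theta^q+p_{14}$. Then $\wp(\theta')=bb'$ by Eq.~(\ref{eq:plu}), and $\theta+\theta'=\lambda+\kappa$. We substitute
\[
aa'X^2=\wp(\theta X)+\theta(XY+z),\qquad bb'Y^2=\wp(\theta'Y)+\theta'(XY+z^q)
\]
into $E$ and obtain
\[
E=\lambda XY+\wp(\theta X+\theta'Y)+\theta z+(\theta z)^q=\lambda XY+\wp(\xi),\qquad \xi=\theta X+\theta'Y+T(\theta z).
\]
In particular $\wp(\xi)\in K$, and its trace is $\xi^Q+\xi$. Both $\theta^Q+\theta$ and $\theta'^Q+\theta'$ equal $\Tr(aa')$. Therefore
\[
\Tr(\wp(\xi))=\Tr(aa')\,(X+Y+T(z))=\Tr(aa')\,(1+\varepsilon),
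\]
and $\chi(E)=\eta^{1+\varepsilon}\chi(\lambda z^{q+1}/s^2)$. In Eq.~(\ref{eq:P}), the value $z=0$ occurs only with $s=1$ and contributes 1. By Lemma \ref{lem:dick}(a), the other terms contribute $S$ for $\varepsilon=1$ and $S'$ for $\varepsilon=0$.
\end{proof}

We also have $\sum_jn_j=\sum_jjn_j=Q+1$. Solving the four linear equations gives the following.

\begin{cor}\label{cor:n}
For regular $F$,
\begin{align*}
n_1&=\frac{Q-1+S'-S}{r}, & n_{r+1}&=\frac{Q-1+(r-1)S+(r+1)S'}{r^3-r},\\
n_2&=\frac{(r-2)Q+r-2S'}{2(r-1)}, & n_0&=n_2+rn_{r+1}.
\end{align*}
In particular,
\begin{equation}\label{eq:nu}
\nu:=n_1+n_{r+1}=\frac{rQ-1}{r^2-1}+\frac{S'}{r-1}-\frac{S+1}{r+1}.
\end{equation}
\end{cor}

\subsection{Nonlinearity}

\begin{lem}\label{lem:rad}
Let $\varphi$ be a member of a regular $F$ with $j$ zeros. Consider the radicals of $\Tr(c\varphi)$ for $c\in K^*$.
\begin{enumerate}
\item[(a)] Let $m$ be odd. They all have size $r^2$ if $j\in\{1,r+1\}$, and they are all trivial otherwise.
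\item[(b)] Let $m$ be even. The radical is nontrivial for $c$ in exactly $2,1,0,1$ of the $r+1$ cosets of $K^{*(r+1)}$ when $j=0,1,2,r+1$ respectively. It then has size $r^2$ if $j\leq1$, and size $r^4$ if $j=r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $M$ is the matrix of $c\varphi$, the radical is the set of solutions of
\begin{equation}\label{eq:rad}
(M^q)^\top v^{q^2}=Mv.
\end{equation}
It is a vector space over $E=K\cap\F_{q^2}$, which is $\F_r$ for odd $m$ and $\F_{r^2}$ for even $m$.

Suppose $j\geq1$. By Eq.~(\ref{eq:loc}) we may take $c\varphi=ux^qy+u'xy^q+py^{q+1}$, and Eq.~(\ref{eq:rad}) becomes
\[
u'^qy^{q^2}=uy,\qquad u^qx^{q^2}+u'x=p^qy^{q^2}+py.
\]
If $j=2$, then $\Nm u\neq\Nm u'$. Taking norms gives $y=0$ and then $x=0$.

If $j\in\{1,r+1\}$, we can rescale $x$ and $\varphi$ so that $\varphi=x^qy+xy^q+p_0y^{q+1}$. Here $j=r+1$ if and only if $\tr(p_0)=0$. The first equation says $cy^{q+1}\in\F_r$. It has a solution $y_0\neq0$ for every $c$ if $m$ is odd, and exactly for $c\in K^{*(r+1)}$ if $m$ is even. If there is no such solution, then $y=0$ and likewise $x=0$. Otherwise put $(x,y)=y_0(\xi,t)$. The system becomes
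\[
t\in E,\qquad \xi^{q^2}+\xi=(p_0^q+p_0)t.
\]
For given $t$ it has $|E|$ solutions if $t\,\Tr_{K/E}(p_0^q+p_0)=0$, and none otherwise. This trace is $0$ for odd $m$ and $\tr(p_0)$ for even $m$. The claims for $j\geq1$ follow.

Suppose $j=0$, and put $W_c=\sum_v\chi(c\varphi(v))$. If $m$ is odd, the nonzero vectors of each line through the origin contribute $-1$. So $W_c=-Q$ and the radical is trivial.

Let $m$ be even. The matrix $M$ is invertible, because $\varphi$ has no zero. So the radical consists of the fixed vectors of a semilinear map. Fixed vectors independent over $E$ are independent over $K$, so its $E$-dimension $l$ is at most 2. The $(r+1)$-th roots of unity act freely on nonzero vectors and preserve $\varphi$. Hence $W_c\equiv1\pmod{r+1}$, which gives $W_c=Q(-r)^l$. This value depends only on the coset of $c$. Let $x_l$ be the number of cosets with dimension $l$. From $\sum_{c\neq0}W_c=-Q(Q-1)$ we get
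\[
x_0+x_1+x_2=r+1,\qquad x_0-rx_1+r^2x_2=-(r+1).
\]
Thus $x_1=2+(r-1)x_2$, and $x_1+x_2\leq r+1$ forces $x_2=0$ and $x_1=2$.
\end{proof}

Summing over the members gives the Walsh spectrum.

\begin{thm}\label{thm:walsh}
Let $F$ be regular, with $n_j$ and $\nu$ as in Corollary \ref{cor:n}. Define
\[
(N_1,N_2)=\begin{cases}\big((Q-1)\nu,\ 0\big)&\text{if $m$ is odd},\\[2pt]
\dfrac{Q-1}{r+1}\,\big(2n_0+n_1,\ n_{r+1}\big)&\text{if $m$ is even},\end{cases}
\]
and $N_0=Q^2-1-N_1-N_2$. Then exactly $N_l$ components of $F$ have a radical of size $r^{2l}$. For $l=0,1,2$, the value $\pm Qr^l$ occurs exactly $\frac12N_l(Q^2/r^{2l}\pm Q/r^l)$ times in the Walsh spectrum. All other Walsh values are $0$.
\end{thm}

\subsection{Differential uniformity}

For $u\neq0$ let $Z_u=\{v:F(u+v)+F(u)+F(v)=0\}$. The row $u$ of the difference table has $Q^2/|Z_u|$ entries equal to $|Z_u|$, and its other entries are zero. The set $Z_u$ is an $\F_r$-space containing $u$, so always $\delta_F\geq r$.

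\begin{thm}\label{thm:diff}
Let $F$ be regular, and put
\[
\Delta=\begin{cases}(Q-1)\big((r+1)\nu-Q-1\big)/r&\text{if $m$ is odd},\\ (Q-1)(r+1)n_{r+1}&\text{if $m$ is even}.\end{cases}
\]
The differential spectrum of $F$ contains $r^2$ exactly $\Delta Q^2/r^2$ times and $r$ exactly $(Q^2-1-\Delta)Q^2/r$ times. All its other entries are $0$.
\end{thm}

\begin{proof}
Move $u$ to $(1,0)$. By Eq.~(\ref{eq:loc}), every $(x,y)\in Z_u$ satisfies $p_{12}y+p_{13}y^q=0$, which leaves at most $r$ values of $y$. A member that does not vanish at $u$ then determines $x^q+x$. Hence $|Z_u|\in\{r,r^2\}$.

Let $\Delta'$ be the number of $u\neq0$ with $|Z_u|=r^2$. By orthogonality of characters, $\sum_{u\in K^2}|Z_u|$ is the sum of the sizes of the radicals of all $\Tr(c\cdot F)$, $c\in K^2$. Removing the terms $u=0$ and $c=0$ gives
\[
r(Q^2-1)+(r^2-r)\Delta'=Q^2-1+(r^2-1)N_1+(r^4-1)N_2.
\]
Theorem \ref{thm:walsh} now gives $\Delta'=\Delta$. For even $m$ we use $n_0=n_2+rn_{r+1}$ and $\sum n_j=Q+1$.
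\end{proof}

\begin{cor}\label{cor:five}
If $F$ is regular and $m\geq5$, then $\delta_F=2^{2d}$. Moreover $\mathcal{NL}(F)=2^{2k-1}-2^{k+d-1}$ for odd $m$, and $\mathcal{NL}(F)=2^{2k-1}-2^{k+2d-1}$ for even $m$.
\end{cor}

\begin{proof}
For odd $m\geq5$, Eqs.~(\ref{eq:bound}) and (\ref{eq:nu}) give
\[
(r+1)\nu-Q-1=\frac{Q-1}{r-1}-2+\frac{r+1}{r-1}S'-S\geq\frac{Q-1}{r-1}-2r\sqrt Q-6>0.
\]
For even $m\geq6$ we have $\sqrt Q\geq2r^2$, so $(r^3-r)n_{r+1}\geq Q-1-2r-(2r^2-2r-2)\sqrt Q>0$.
\end{proof}

The remaining functions are of two simple kinds (compare \cite[Theorem 3.1]{DZ}).

\begin{lem}\label{lem:irr}
Suppose that $F$ is not regular.
\begin{enumerate}
\item[(a)] If $A$ and $B$ have a common zero on $\PP(K)$, then $\delta_F\geq Q$.
\item[(b)] Otherwise $\pi=1$, the form $A=B$ is irreducible over $K$, and $F$ is linearly equivalent to the Gold function $X^{q+1}$ or $X^{q+Q}$ on $L$.
\item[(c)] If $\pi=1$ and $A=B$ is a multiple of $XY$, with linear forms $X,Y$ over $L$, then $f,g$ span $\langle X^{q+1},Y^{q+1}\rangle$ or $\langle X^qY,XY^q\rangle$ over $L$.
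\end{enumerate}
\end{lem}

\begin{proof}
(a) Move the common zero to $u=(1,0)$. If $f_1=g_1=0$, then $Z_u\supseteq Ku$. Otherwise the first equation in the proof of Theorem \ref{thm:diff} is void, so $Z_u$ is the kernel of an additive map $K^2\to K$.

(c) In the coordinates $X,Y$ we have $p_{12}=p_{13}=p_{24}=p_{34}=0$. By the Pl\"ucker relation, exactly one of $p_{14},p_{23}$ is nonzero.

(b) If $\pi=0$, both forms are squares of linear forms over $K$, and we are in case (a). So $\pi=1$, and $A,B$ share two conjugate zeros. Thus $A=B$, and (c) applies with $Y$ conjugate to $X$. On $K^2$ we have $Y=X^Q$. Hence $f$ and $g$ are independent functions of the form $\Tr_{L/K}(cX^n)$, with $n=q+1$ for both or $n=q+Q$ for both.
\end{proof}

\section{Butterfly Structures}\label{sec:but}

\subsection{Arbitrary parameters}

Put $h=\beta+(\alpha+1)^{q+1}$. When $h\neq0$, define
\begin{equation}\label{eq:lam}
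\lambda=1+\frac{\alpha+1}{h}+\frac{(\alpha+1)^{q^2}}{h^q}+T\Big(\frac{\beta}{h^2}\Big),\qquad \eta=\chi\Big(\frac{\beta}{h^2}\Big).
\end{equation}
For $i=1$ this simplifies to $\lambda=1+\alpha\beta/h^2$.

\begin{thm}\label{thm:main}
Let $k,i$ be arbitrary, with $i/d$ odd as above, and let $\alpha,\beta\in K$.
\begin{enumerate}
\item[(1)] If $h\neq0$ and $\lambda\notin\F_2$, then $\Vb^{\alpha,\beta}$ is regular. Its Walsh and differential spectra are given by Theorems \ref{thm:walsh} and \ref{thm:diff} with $S=S_{r+1}(\lambda)$ and $S'=\eta S_{r-1}(\lambda)$.
\item[(2)] If $h\neq0$, $\lambda\in\F_2$ and $\eta=-1$, then $\Vb^{\alpha,\beta}$ is linearly equivalent to $X^{q+1}$ or $X^{q+Q}$ on $L$. For odd $m$ it is equivalent to $X^{q+Q}$, which has nonzero differential entries $r^2$ and Walsh values $0,\pm Qr$.
\item[(3)] In all other cases the differential uniformity is at least $2^k$.
\end{enumerate}
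For odd $m$, the open butterfly $\Hb^{\alpha,\beta}$ has the same spectra.
\end{thm}

\begin{proof}
Put $\gamma=\alpha^{q+1}+\beta$. The coefficient vectors of $f$ and $g$ are $(1,\alpha,\alpha^q,\gamma)$ and $(\gamma,\alpha^q,\alpha,1)$. Before normalization,
\[
p_{12}=p_{34}=\alpha^q+\alpha\gamma,\quad p_{13}=p_{24}=\alpha+\alpha^q\gamma,\quad p_{14}=(1+\gamma)^2,\quad p_{14}+p_{23}=h^2.
\]
If $h=0$, then $(1:1)$ is a common zero of $A$ and $B$. Otherwise we divide by $h^2$. Then $a=a'$, $b=b'$, $\kappa=0$, and
\[
a^q=\beta/h^2+\wp\big((\alpha+1)/h\big).
\]
So $\chi(aa')=\eta$, and the element $\lambda$ of Definition \ref{def:reg} is $((1+\gamma)/h+T(a))^2$. Its $(q/2)$-th power is
\[
\Big(\frac{1+\gamma}{h}\Big)^q+T\Big(\frac\beta{h^2}\Big)+\frac{\alpha+1}{h}+\Big(\frac{\alpha+1}{h}\Big)^q.
\]
This is the element in Eq.~(\ref{eq:lam}), because $\alpha+\gamma=h+(\alpha+1)^q$. Since $S_n(\lambda^2)=S_n(\lambda)$, (1) follows.

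If $\lambda\in\F_2$, the resultant $(a+b)^2$ vanishes. So $A=B$, and this form is irreducible exactly when $\eta=-1$. Now apply Lemma \ref{lem:irr}. For odd $m$, the power map $X^{q+1}$ is $(r+1)$-to-one on $L^*/K^*$, so each of its members has $0$ or $r+1$ zeros. But $R$ has exactly one zero, so only $X^{q+Q}$ can occur. Its spectra are classical \cite{Nyb}.
\end{proof}

Conversely, open butterflies realize every pair of invariants.

\begin{lem}\label{lem:real}
Let $m\geq3$ be odd and $k\neq3$. For any $\lambda\in K\setminus\F_2$ and $\eta=\pm1$, some regular butterfly has the spectra given by $S=S_{r+1}(\lambda)$ and $S'=\eta S_{r-1}(\lambda)$.
\end{lem}

\begin{proof}
Choose $a=a'$ with $\chi(a)=\eta$. Put $b=b'=a+\sqrt{\lambda^2+\lambda}$, $p_{14}=\lambda+T(a^2)$ and $\pi=1$. Then Eq.~(\ref{eq:plu}) holds, so these numbers come from a regular $F$ with invariants $\lambda,\eta$.

The swap $\iota(x,y)=(y,x)$ fixes the vector $(p_{st})$, so it acts on the span of $f,g$. If it fixed $f$ and $g$, we would have $p_{14}=p_{23}=0$. Hence it acts as a nontrivial involution and fixes only one member. By Eq.~(\ref{eq:bound}), $n_1\geq(Q-3-(2r-2)\sqrt Q)/r>1$. So there is a member $\varphi$ with exactly one zero such that $\varphi$ and $\varphi\circ\iota$ are independent.

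As in Lemma \ref{lem:rad}, in suitable coordinates $\varphi$ is a multiple of $x^qy+xy^q+py^{q+1}$ with $\tr(p)\neq0$. Since $m$ is odd, a substitution $x\mapsto x+ty$ makes $p\in\F_r^*$. This form then equals $((x+py)^{q+1}+x^{q+1})/p$. Thus, in the original coordinates, $\varphi$ is a multiple of $X^{q+1}+Y^{q+1}$ for independent linear forms $X,Y$ over $K$.

By symmetry we may assume $Y(1,1)\neq0$. Then $Y(t,t+1)=0$ for some $t\in K$. The map $\tau(x,y)=(tx+(t+1)y,(t+1)x+ty)$ has determinant 1 and commutes with $\iota$. The form $Y\circ\tau$ is a multiple of $y$, so $\varphi\circ\tau$ is a multiple of $(x+\alpha y)^{q+1}+\beta y^{q+1}$ for some $\alpha,\beta$. Hence $F\circ\tau$ and $\Vb^{\alpha,\beta}$ have the same members.
\end{proof}

\subsection{The case $\gcd(i,k)=1$}

We first check that Theorem \ref{thm:main}(1) covers the butterflies of \cite{FF}. The conic below is the known condition for the closed butterfly to be a permutation \cite{LHXZ,DZ}.

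\begin{lem}\label{lem:conic}
Let $k$ be odd, $d=1$ and $\alpha\beta h\neq0$, and write $\beta=t^{q+1}$. If $\lambda\in\F_2$, then $\eta=-1$ and $\alpha^2+\alpha t+t^2=1$. In particular, $\Vb^{\alpha,1}$ is regular for all $\alpha\neq0,1$.
\end{lem}

\begin{proof}
We have $A=B=b(x^2+y^2)+xy$. If $b=0$, then $\alpha^q=\alpha\gamma$ and $\alpha=\alpha^q\gamma$. This gives $\gamma=\alpha=1$ and $\beta=0$, which is excluded. So $B=bXY$ with $X=x+\omega y$, $Y=x+\omega^{-1}y$ and $\omega\in L\setminus\F_2$. By Lemma \ref{lem:irr}(c), for some $c\in L$,
\[
R=cX^{q+1}+(c+1)Y^{q+1}\quad\text{or}\quad R=cX^qY+(c+1)XY^q.
\]
In $R$, the coefficient of $xy^q$ is the $q$-th power of that of $x^qy$, and $\det M_R=\beta$. In the first case this gives $(c^q+c)(\omega^q+\omega^{-q})=0$. So $c\in\F_2$ and $\beta=0$, a contradiction.

In the second case it gives $c^q+c=1$, so $c\in\F_4\setminus\F_2$. Then $c\notin K$, whence $\omega\notin K$ and $\eta=-1$. Also $\alpha=c\omega^{-1}+c^2\omega$ and $\beta=(\omega+\omega^{-1})^{q+1}$, so $t=\omega+\omega^{-1}$. Therefore $\alpha(\alpha+t)=(c\omega^{-1}+c^2\omega)(c^2\omega^{-1}+c\omega)=t^2+1$.
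\end{proof}

\begin{thm}\label{thm:one}
Let $\gcd(i,k)=1$ with $i$ odd, and let $h\neq0$ and $\lambda\notin\F_2$. Put
\[
\Theta=\chi(\lambda)\Kl(\lambda^4+\lambda^3)-3(-1)^k\eta,\qquad\text{so that }|\Theta|\leq2\sqrt Q+3.
\]
The spectra of the butterfly are given by Theorems \ref{thm:walsh} and \ref{thm:diff} with $r=2$ and
\[
\begin{array}{c|ccc}
&N_1/(Q-1)&N_2/(Q-1)&\Delta/(Q-1)\\ \hline
k\text{ odd}&(2Q-1-\Theta)/3&0&(Q-2-\Theta)/2\\
k\text{ even}&(7Q+4+\Theta)/18&(Q-2+\Theta)/18&(Q-2+\Theta)/2
\end{array}
\]
For odd $k\geq5$ and each such $i$, the values of $\Theta$ that occur are exactly the multiples of $6$ with $|\Theta|\leq2\sqrt Q+3$.
\end{thm}

\begin{proof}
Put $\vartheta=\chi(\lambda)\Kl(\lambda^4+\lambda^3)$. By Lemma \ref{lem:dick}(d), $S=\vartheta-1$ and $S'=-\eta$. Corollary \ref{cor:n} gives
\[
n_0=\frac{Q+1+\vartheta}3,\quad n_1=\frac{Q-\eta-\vartheta}2,\quad n_2=1+\eta,\quad n_3=\frac{Q-2+\vartheta-3\eta}6,
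\]
and the table follows.

Let $k\geq5$ be odd. Then $\vartheta$ is odd, and it is divisible by 3 because $n_0$ is an integer. So $6\mid\Theta$. Conversely, let $n$ be an odd multiple of 3 with $|n|\leq2\sqrt Q$. By Lemma \ref{lem:known}(b,c), one of $\pm n$ equals $\Kl(\lambda^4+\lambda^3)$ for some $\lambda\notin\F_2$. Replacing $\lambda$ by $\lambda+1$ changes the sign of $\vartheta$, by Lemma \ref{lem:known}(d). So $\vartheta=n$ for some $\lambda$, and Lemma \ref{lem:real} realizes both values $\Theta=n\pm3$.
\end{proof}

\begin{rmk}
For every $k\geq4$ we get $\Delta>0$, so the differential uniformity is exactly 4. More precisely, the proportion of rows of the difference table of $\Vb^{\alpha,\beta}$ that contain a 4 is $\frac12+O(2^{-k/2})$, uniformly in $i,\alpha,\beta$. For even $k\geq4$ we get $N_2>0$, so the nonlinearity is $2^{2k-1}-2^{k+1}$. Thus, for regular closed butterflies, the hypothesis that $k$ is odd is needed for the nonlinearity in \cite{FF}, but not for the differential uniformity.
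\end{rmk}

\begin{rmk}
Take $k=3$, $i=1$, $\beta=1$ and $\alpha^3+\alpha+1=0$. Then $\lambda=\alpha$, $\eta=1$ and $\Kl(\alpha^6)=3$. So $\Theta=6$, $\Delta=0$ and $N_0=42$. This is Dillon's permutation.
\end{rmk}

\subsection{The case $k=3\gcd(i,k)$}

Corollary \ref{cor:five} does not cover open butterflies with $m=3$. Here the sums can be evaluated in closed form. Let $\psi$ be the canonical additive character of $\F_r$, and put $e_2(x)=\tr(x^{r+1})$ for $x\in K$.

\begin{thm}\label{thm:three}
Let $m=3$, $h\neq0$ and $\lambda\notin\F_2$. Put $w=\tr(\lambda)+1$ if $\eta=1$, and $w=\tr(\lambda)$ if $\eta=-1$. Let
\[
\sigma=\eta\,\psi\big(e_2(\lambda^2+\lambda)/w^2\big)\ \text{ if }w\neq0,\qquad \sigma=0\ \text{ if }w=0.
\]
Then $\nu=r^2+\sigma r+1$ and $\Delta=(Q-1)(r+1)(1+\sigma)$. Hence the differential uniformity is $2^d$ if $\sigma=-1$, and $2^{2d}$ otherwise. For every $d\geq1$ there is an open butterfly on $6d$ bits with exponent $2^d+1$ and differential uniformity $2^d$.
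\end{thm}

\begin{proof}
Put $\Lambda_0=\Lambda(K^{*(r-1)})$ and $\Lambda_1=\Lambda(U^{(r+1)})$. By Eq.~(\ref{eq:nu}) and Lemma \ref{lem:dick}(b),
\[
\nu=r^2+1+\tfrac12(\eta\Lambda_0-\Lambda_1).
\]
Let $\omega=0$ for $\varepsilon=0$, and let $\omega\in\F_{r^2}$ satisfy $\omega^r=\omega+1$ for $\varepsilon=1$. Then $c=\wp(\omega)\in\F_r$ and $\psi(c)=(-1)^\varepsilon$. The map $x\mapsto z=1+1/(x+\omega)$ is a bijection from $K\setminus\F_2$ to $K^*\setminus\{1\}$ for $\varepsilon=0$, and from $K$ to $U\setminus\{1\}$ for $\varepsilon=1$. It satisfies $1/(z+z^{-1})=\wp(x)+c$.

The element $z$ occurs in $\Lambda_\varepsilon$ when $z^{r^2+(-1)^\varepsilon r+1}=1$. In both cases this reads
\[
\prod_{j=0}^2(x^{r^j}+\omega+1)=\prod_{j=0}^2(x^{r^j}+\omega),\quad\text{that is,}\quad e_2(x)+\tr(x)+c=1.
\]
For $\varepsilon=0$, no $x\in\F_2$ satisfies this equation. Write $x=x_0+t$ with $\tr(x_0)=0$ and $t\in\F_r$. The equation becomes $\wp(t)+c=e_2(x_0)+1$, which has $1+(-1)^\varepsilon\psi(e_2(x_0)+1)$ solutions $t$. With $\ell=\lambda+\sqrt\lambda$ we obtain
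\[
\Lambda_\varepsilon=G(\tr\lambda)+(-1)^\varepsilon G(\tr\lambda+1),\qquad G(u)=\sum_{\tr(x)=0}\chi(\ell x)\,\psi\big(u\,e_2(x)+u\big).
\]
Therefore $\nu=r^2+1+\eta G(w)$.

If $w=0$, then $\tr\lambda\in\F_2$, so $\lambda\notin\F_r$. As $m$ is odd, $\ell\notin\F_r$, and $G(0)=0$.

Let $w\neq0$. On the plane $\tr(x)=0$ we have $e_2(x)=x^2+x^{r+1}+x^{2r}$. This is a nondegenerate quadratic form over $\F_r$ with polar form $\tr(xy)$. A nonzero $x$ is a zero of it when $x^{r-1}$ is a primitive cube root of unity, and such an $x$ exists in the plane exactly when $d$ is even. Hence $\sum_{\tr(x)=0}\psi(we_2(x))=(-1)^dr=\psi(1)r$. The projection of $\ell$ to the plane is $\ell_0=\ell+\tr\ell$, and $e_2(\ell_0)=e_2(\ell)+(\tr\ell)^2=e_2(\ell)+w^2+w$. Completing the square gives
\[
G(w)=r\,\psi\big(1+w+e_2(\ell_0)/w\big)=r\,\psi\big(e_2(\ell)/w\big)=r\,\psi\big(e_2(\lambda^2+\lambda)/w^2\big).
\]
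This proves the formula for $\nu$, and Theorem \ref{thm:diff} gives $\Delta$.

For the last claim, the case $d=1$ is Dillon's permutation. For $d\geq2$, take $i=d$, $\eta=1$ and $\lambda\in\F_r\setminus\F_2$ with $\psi(\lambda)=-1$. Then $w=\lambda+1$ and $e_2(\lambda^2+\lambda)=(\lambda^2+\lambda)^2$, so $\sigma=-1$. Now apply Lemma \ref{lem:real}.
\end{proof}

\begin{rmk}
If $k$ is even and the open butterfly exists, then $d\geq2$. By Corollary \ref{cor:five} and Theorems \ref{thm:main} and \ref{thm:three}, differentially 4-uniform open butterflies with a Gold exponent and even $k>2$ exist if and only if $k=6$. This agrees with the experiments recalled in \cite[Remark 1]{FF}, which found examples for $k=6$ and none for $k=4,8,10$.
\end{rmk}

\section{Conclusion}\label{sec:con}

We have determined the Walsh and differential spectra of all regular biprojective functions. This covers every butterfly with a Gold exponent, for any branch size, unless it is equivalent to a Gold function or has differential uniformity at least $2^k$. For odd $k\geq5$ and $\gcd(i,k)=1$, Theorem \ref{thm:one} lists the spectra that occur. The smallest number of entries 4 in the difference table is reached when $\Theta$ is the largest multiple of 6 not exceeding $2^{k/2+1}+3$.

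Our method needs the closed butterfly to be quadratic, and it says nothing about other exponents. In particular, we do not settle the following part of the question raised in \cite{FF}.

\medskip
\noindent\textbf{Open Problem}: Can an open butterfly with a non-quadratic exponent be APN?

\end{document}
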